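\documentclass[onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Av}{\mathbb{E}_{\theta}}

\begin{document}

\title{From regular lattices to arbitrary triangulations:\\
convergent Dirac Quantum Walks in curved spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A discrete-time Quantum Walk (QW) moves one particle on a graph by means of
local unitary gates. In \cite{ADMP}, the Dirac equation in $(2+1)$--dimensional
curved spacetime was obtained as the formal limit of QWs on the regular
honeycomb and triangular lattices. We show that no regular lattice is needed.
On an arbitrary triangulation of a spin manifold of any dimension $d$, and for
any smooth spacetime metric, we give a QW with one spinor per simplex and at
most $d+2$ layers of closed-form two-site gates per step. All the gates share
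one free phase. Averaging over it turns the QW into a dissipative scheme, and
unitarity then forces the QW itself to converge for almost every phase. For a
mesh size $h$ and a time step proportional to $h$, the root-mean-square error is
$O(h^{1/2})$. This exponent is sharp, and exceptional phases do occur. For
ultrastatic spacetimes, the Regge edge lengths and the spin structure suffice to
define the gates. A second construction reaches every order: its error is
$O(h^{k+1/2})$ on average, and $O(h^{k})$ at a fixed, explicit phase.
\end{abstract}

\maketitle

\section{Introduction}

{\em Quantum walks.} A QW is a unitary, discrete-time evolution of one particle
on a graph, in which amplitudes travel a bounded distance per step. Each site
carries a finite-dimensional internal space, the coin. Simple QWs on cubic
lattices approach the Dirac equation as the spacing goes to zero
\cite{BB,Meyer}. They serve as quantum simulation schemes, and as discrete
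models of matter in which unitarity and causality hold exactly.

{\em Motivations.} Arrighi, Di Molfetta, M\'arquez-Mart\'in and P\'erez
\cite{ADMP} built QWs on the honeycomb and triangular lattices whose first-order
expansion is the curved Dirac equation in $(2+1)$ dimensions. One of their aims
was to describe fermions on the triangulated manifolds of Regge calculus
\cite{Regge}. Their lattice, however, remains regular. A triangulated manifold
has vertices of varying valence and simplices of varying shape. This cannot be
avoided: by Euler's formula, the sphere has no triangulation in which every
valence is six.

Irregularity defeats the usual argument for the continuum limit. When the time
step is proportional to the mesh size $h$, the gates are far from the identity.
On a regular lattice, neighbouring gates are almost equal, so that smooth states
stay smooth and the Lie--Trotter formula applies. On an irregular one, each step
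leaves an error of size $h$ that varies from one simplex to the next. After
$1/h$ steps, these errors may add up to order one. Classical schemes damp them,
but a unitary scheme cannot.

{\em Phase averaging.} We multiply by a phase $z=e^{i\theta}$ the components
that a classical scheme would discard. The phase is chosen once, and is the same
for all gates and all times. The evolution is then a polynomial in $z$, whose
average over $\theta$ is its value at $z=0$, namely the dissipative scheme. That
scheme loses very little norm on smooth solutions. But unit vectors whose
average has a norm close to one are, for the most part, close to that average.
Hence the unitary QW is accurate for most $\theta$. This yields three results.
\begin{itemize}
\item[(i)] A closed-form QW, with one spinor per simplex, converges to the
curved Dirac equation on arbitrary triangulations, in any dimension
(Theorem~\ref{th:main} and Corollary~\ref{co:ae}). The metric may depend on time
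and have any lapse and shift.
\item[(ii)] For ultrastatic spacetimes, this QW can be defined on the piecewise
flat Regge manifold itself (Corollary~\ref{co:regge}).
\item[(iii)] Any order of accuracy can be reached with a fixed phase, either
with a larger coin (Theorem~\ref{th:high}), or with one spinor per simplex and a
larger, bounded depth (Corollary~\ref{co:pack}).
\end{itemize}

{\em Related works.} Curved Dirac QWs on Cartesian grids go back to
\cite{DBD,AD,AF}, and flat ones on triangular and honeycomb lattices to
\cite{ADMP0,JDW}. The closest later work is that of Di Molfetta and Deng
\cite{DD}. They extend \cite{ADMP} to general deformations of the regular
triangular grid, which they absorb into the gates. Their walker still runs on
that grid, and their limit is formal and massless, with a time step of order
$h^2$. Nzongani {\em et al.} \cite{Tetra} treat a periodic tessellation of flat
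space by tetrahedra, as a step towards matter on spin networks. Convergence
rates were proved for the flat equation on cubic lattices in \cite{ANF}, and for
one-dimensional walks in \cite{MS}. A Euclidean Dirac operator on simplicial
manifolds was built and tested numerically in \cite{Brower}. We know of no
earlier proof of convergence for a Dirac QW on irregular triangulations.

Several of our tools are borrowed. The rate $h^{1/2}$ for dissipative finite
volume schemes for symmetric systems is due to Vila and Villedieu \cite{VV}, and
the rate $h^{k+1/2}$ is that of discontinuous Galerkin methods \cite{JP,FR}.
Section~\ref{sec:high} uses spacetime tents \cite{FR,DGSW} and Taylor
polynomials of solutions, known as quasi-Trefftz spaces \cite{IMS}. Averaging an
analytic family of unitaries is familiar from scattering theory \cite{MPS} and
spectral theory \cite{SW}, and our Eq.~\eqref{eq:mobius} is a form of the
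characteristic function of a contraction \cite{SNF}. Independent random phases
replace measurements in \cite{BKS}. Our Eq.~\eqref{eq:union} is a variant of the
quantum union bound \cite{Gao}. Walks made of layers of disjoint gates are known
as staggered walks \cite{Stag}. What we add are the gates themselves, and the
use of one global phase to carry the accuracy of a dissipative scheme over to a
local unitary one, without ancillas.

{\em Plan.} Sect.~\ref{sec:recap} fixes the form of the Dirac equation.
Sect.~\ref{sec:phase} derives two general estimates. Sect.~\ref{sec:walk}
defines the QW, and Sect.~\ref{sec:limit} proves our main result, its
convergence. Sect.~\ref{sec:high} treats higher orders. Planck's constant and
the speed of light are set to one.

\section{Dirac equation on a spin manifold: a recap}\label{sec:recap}

Let spacetime be $\mathbb{R}\times\Sigma$, with a spin structure and a smooth
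metric
\begin{equation}
g=\mathcal{N}^2dt^2-q_{ij}(t)\,(dx^i+\mathcal{N}^idt)(dx^j+\mathcal{N}^jdt).
\end{equation}
The space $\Sigma$ is connected, has dimension $d$, and is either closed or
equal to $\mathbb{R}^d$. The unit normal to the slices defines a positive inner
product on spinors. With this product, the spinor bundle can be identified
unitarily with a time-independent Hermitian bundle $E$ over $\Sigma$, of rank
$r$. We fix a unitary connection $\nabla$ on $E$. Lengths, volumes and
divergences refer to $q=q(0)$.

In terms of $\chi=(\det q(t)/\det q)^{1/4}\psi$, the Dirac equation takes the
form $\partial_t\chi+B^j\nabla_j\chi+Z\chi=0$. The matrices
$B^j=\mathcal{N}{e^j}_a\alpha^a-\mathcal{N}^j$ are Hermitian, with ${e^j}_a$ an
orthonormal frame of $q(t)$. Conservation of the Dirac current reads
\begin{equation}\label{eq:current}
\partial_t(\chi^\dagger\chi)+\nabla_j(\chi^\dagger B^j\chi)=0 .
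\end{equation}
Since this holds for all initial data, $Z+Z^\dagger$ equals $D=\nabla_jB^j$.
Therefore
\begin{equation}\label{eq:dirac}
\partial_t\chi+\nabla_j(B^j\chi)=\left(\tfrac12D-iQ\right)\chi ,
\end{equation}
where the Hermitian matrix $Q$ collects the mass, the remaining spin connection
terms and any external potential. The equation simulated in \cite{ADMP} is the
case $\Sigma=\mathbb{R}^2$, $Q=m\beta/{e^t}_0$. From now on we only use that
$B^j$ and $Q$ are smooth and Hermitian. When $\Sigma=\mathbb{R}^d$, we assume
that $q$ is uniformly positive and that all coefficients are bounded with all
their derivatives, on bounded time intervals.

Eq.~\eqref{eq:dirac} is symmetric hyperbolic \cite{Friedrichs}. Its Cauchy
problem is well posed from any smooth graph $t=\sigma(x)$ on which
$1-B^j\partial_j\sigma$ is uniformly positive. On bounded time intervals, the
solution with initial datum $\chi_0$ obeys
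$\|\chi(t)\|_{H^s}\le C\|\chi_0\|_{H^s}$ in each Sobolev norm.

We fix a final time $T$, and a number $b>0$ that bounds $\|B^j\nu_j\|$ for unit
covectors $\nu$ and $0\le t\le T$. Constants $C$, and those hidden in
$O(\cdot)$, depend only on the background, on $T$ and $b$, and on the parameters
$\Lambda,\vartheta,k,s$ where these appear. The mesh size $h$ is always below a
threshold with the same dependence.

\section{From dissipation to a phase}\label{sec:phase}

Let $W(z)$ be a holomorphic family of contractions on the disc $|z|<1$. Suppose
that it has a unitary strong radial limit $W(e^{i\theta})$ for every $\theta$.
Write $\Av$ for the uniform average over $\theta$. The mean value property and
dominated convergence give
$\Av\langle y,W(e^{i\theta})x\rangle=\langle y,W(0)x\rangle$ for all vectors
$x,y$. Expanding the square, we get
\begin{align}
\Av\|W(e^{i\theta})x-y\|^2
&=\|x\|^2+\|y\|^2-2\,\mathrm{Re}\langle y,W(0)x\rangle\label{eq:avg}\\
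&=\|W(0)x-y\|^2+\left(\|x\|^2-\|W(0)x\|^2\right).\label{eq:avg2}
\end{align}
Thus the mean-square error of the unitary evolution is the squared error of the
contraction $W(0)$, plus the probability that $W(0)$ loses.

We now bound this quantity for a product $V_L\cdots V_1$ of partial isometries.
Let $P_\ell=V_\ell^\dagger V_\ell$ and $P'_\ell=V_\ell V_\ell^\dagger$ be their
initial and final projectors. Given any reference vectors $\Psi_0,\dots,\Psi_L$,
set
\begin{equation}\label{eq:defects}
a_\ell=\|(1-P_\ell)\Psi_{\ell-1}\|,\qquad
a'_\ell=\|(1-P'_\ell)\Psi_\ell\|,\qquad
\rho_\ell=\|V_\ell\Psi_{\ell-1}-P'_\ell\Psi_\ell\| .
\end{equation}
Let $x_\ell=V_\ell\cdots V_1\Psi_0$, let $e_\ell=x_\ell-\Psi_\ell$, and define
$Y_\ell\ge0$ by
\[
Y_\ell^2=\|e_\ell\|^2+\sum_{i\le\ell}\|(1-P_i)e_{i-1}\|^2 .
\]
The decomposition
\[
e_\ell=\left[V_\ell e_{\ell-1}+V_\ell\Psi_{\ell-1}-P'_\ell\Psi_\ell\right]
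-(1-P'_\ell)\Psi_\ell
\]
is orthogonal, and
$\|V_\ell e_{\ell-1}\|^2=\|e_{\ell-1}\|^2-\|(1-P_\ell)e_{\ell-1}\|^2$. Hence
$Y_\ell^2\le(Y_{\ell-1}+\rho_\ell)^2+(a'_\ell)^2$. Starting from $Y_0=0$,
induction gives $Y_L\le(\sum_\ell(a'_\ell)^2)^{1/2}+\sum_\ell\rho_\ell$.
Moreover,
\[
\|e_L\|^2+\|x_0\|^2-\|x_L\|^2
=\|e_L\|^2+\sum_\ell\|(1-P_\ell)x_{\ell-1}\|^2
\le2Y_L^2+2\sum_\ell a_\ell^2 .
\]
Altogether,
\begin{equation}\label{eq:union}
\|\Psi_0\|^2+\|\Psi_L\|^2-2\,\mathrm{Re}\langle\Psi_L,V_L\cdots V_1\Psi_0\rangle
\le2\sum_\ell a_\ell^2+4\sum_\ell(a'_\ell)^2+4\Big(\sum_\ell\rho_\ell\Big)^2 .
\end{equation}
The defects $a_\ell$ and $a'_\ell$ add in squares. This is why an error of size
$h$ per step will be tolerable.

\section{Dirac QW on a triangulation}\label{sec:walk}

\subsection{Geometry}

Consider a locally finite simplicial triangulation of $\Sigma$, and a time step
$\tau$. We denote the $d$--simplices by $K,K'$ and their facets by $f$, with
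volumes $|K|$ and areas $|f|$. We impose two conditions on every $K$.
\begin{itemize}
\item (T1) $K$ is the image of a Euclidean simplex under a diffeomorphism that
changes lengths by a factor between $1/\Lambda$ and $\Lambda$. Both simplices
have diameter at most $h$.
\item (T2) The Courant condition $\tau b\,|\partial K|\le|K|/2$ holds.
\end{itemize}
The Euclidean simplex in (T1) may have any shape, and nothing is assumed about
valences or relative sizes. Since (T1) gives $|K|\le Ch|\partial K|$, we have
$\tau\le Ch$. We call the triangulation {\em quasi-uniform} if
$|K|\ge\vartheta h^d$ for all $K$, with $\vartheta>0$ fixed. In that case (T2)
allows $\tau$ to be proportional to $h$.

Choose points $x_K\in K$ and $x_f\in f$. Let $\Pi_K(x)$ be the parallel
transport from $x\in K$ to $x_K$ along the short geodesic. For $x\in f$, let
$\Pi_{Kf}(x)$ be the transport from $x$ to $x_f$ and then to $x_K$. If
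$f=K\cap K'$, let $\Gamma_{KK'}$ be the transport from $x_{K'}$ to $x_f$ and
then to $x_K$. Then
\begin{equation}\label{eq:hol}
\Pi_{Kf}=\Gamma_{KK'}\Pi_{K'f},\qquad \Pi_{Kf}=\Pi_K+O(h^2),
\end{equation}
the second relation because the curvature of $\nabla$ is bounded. For the same
reason, the connection coefficients in the radial gauge $\Pi_K$ are $O(h)$ on
$K$. Whenever we deal with a single facet, we identify the fibres at $x_K$ and
$x_{K'}$ through $\Gamma_{KK'}$.

The walker has one spinor per simplex: its Hilbert space is
$\bigoplus_KE_{x_K}$. A field is encoded by its averages,
\begin{equation}
(S\chi)_K=|K|^{1/2}\bar\chi_K,\qquad
\bar\chi_K=\frac1{|K|}\int_K\Pi_K\chi .
\end{equation}
The decoding map $S^\dagger$ is an isometry.

\subsection{Local unitaries}

The dual graph has degree $d+1$. By Vizing's theorem \cite{Vizing}, the facets
can be given colours $c(f)\in\{1,\dots,\kappa\}$, with $\kappa\le d+2$, so that
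the facets of each simplex have distinct colours. For the step that starts at
$t=n\tau$, define the flux matrices and the weights
\begin{equation}\label{eq:weights}
F_{Kf}=\int_f\Pi_{Kf}\,B^j(t)\nu_j\,\Pi_{Kf}^\dagger,\qquad
M_K^c=|K|-\tau\sum_{f\subset K,\ c(f)\le c}F_{Kf},
\end{equation}
where $\nu$ is the outward unit normal of $K$ and $c=0,\dots,\kappa$. By (T2),
\begin{equation}\label{eq:pos}
\tfrac12|K|\le M_K^c\le\tfrac32|K| .
\end{equation}
Since $F_{K'f}=-F_{Kf}$, a facet $f=K\cap K'$ of colour $c$ satisfies
$M_K^c+M_{K'}^c=M_K^{c-1}+M_{K'}^{c-1}$.

For positive $r\times r$ matrices $A_1,A_2$, define
\begin{equation}
R(A_1,A_2)=
\begin{pmatrix}A_1^{1/2}&A_1^{-1/2}\\A_2^{1/2}&-A_2^{-1/2}\end{pmatrix}
\begin{pmatrix}(A_1+A_2)^{-1/2}&0\\0&(A_1^{-1}+A_2^{-1})^{-1/2}\end{pmatrix}.
\end{equation}
Multiplying out gives $R^\dagger R=1$, whether or not $A_1$ and $A_2$ commute.
This unitary separates the weighted mean of two spinors from their jump:
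\begin{equation}\label{eq:meanjump}
R(A_1,A_2)^\dagger\begin{pmatrix}A_1^{1/2}u_1\\A_2^{1/2}u_2\end{pmatrix}
=\begin{pmatrix}(A_1+A_2)^{-1/2}(A_1u_1+A_2u_2)\\
(A_1^{-1}+A_2^{-1})^{-1/2}(u_1-u_2)\end{pmatrix}.
\end{equation}
The gate of the facet $f=K\cap K'$, of colour $c$, keeps the mean, multiplies
the jump by $z$, and recombines them with the new weights:
\begin{equation}\label{eq:gate}
G_f(z)=R(M_K^c,M_{K'}^c)\begin{pmatrix}1&0\\0&z\end{pmatrix}
R(M_K^{c-1},M_{K'}^{c-1})^\dagger .
\end{equation}
Gates of the same colour act on disjoint pairs of simplices. Let $G^c(z)$ be the
layer that they form, acting as the identity on the other simplices. One step of
the QW is
\begin{equation}\label{eq:step}
W_n(z)=\Big(\bigoplus_Ke^{-i\tau Q_K}\Big)\,G^\kappa(z)\cdots G^1(z),
\qquad Q_K=Q(t,x_K).
\end{equation}
It is unitary for $z=e^{i\theta}$. It requires no choice of frames, and it does
not depend on $n$ if $B^j$ and $Q$ do not depend on time.

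\section{Continuum limit}\label{sec:limit}

\subsection{Mean-square convergence}

At $z=0$ each layer is a partial isometry. We shall apply Eq.~\eqref{eq:union},
with reference vectors built from an exact solution $\chi$. By density we may
take $\chi$ smooth.

{\em Local variation.} Fix a step $[t,t+\tau]$, write
$\bar\chi_K=\bar\chi_K(t)$, and set
\begin{equation}\label{eq:eta}
\eta_K^2=\frac1{|K|}\Big(\|\chi(t)\|_{H^1(K)}^2
+\frac1\tau\int_t^{t+\tau}\|\chi(t')\|_{H^1(K)}^2dt'\Big),
\qquad\text{so that}\qquad
\sum_K|K|\eta_K^2\le C\|\chi_0\|_{H^1}^2 .
\end{equation}
Clearly $|\bar\chi_K|\le\eta_K$. Let $X$ be $K$ or one of its facets. A
vector-valued function $u$ with mean $\bar u$ on $K$ satisfies
\begin{equation}\label{eq:poincare}
\frac1{|X|}\int_X|u-\bar u|^2\le\frac{Ch^2}{|K|}\int_K|\partial u|^2 .
\end{equation}
Indeed, on the standard simplex this follows from the Poincar\'e and trace
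inequalities. An affine map onto a simplex of diameter at most $h$ preserves
averages and has norm at most $Ch$, whatever the shape of that simplex. The map
in (T1) only changes the constant.

We apply Eq.~\eqref{eq:poincare} to $u=\Pi_K\chi$, for which
$|\partial u|\le|\nabla\chi|+Ch|\chi|$. Eq.~\eqref{eq:dirac} also gives
$|\partial_t\chi|\le C(|\chi|+|\nabla\chi|)$, so that
$|\bar\chi_K(t')-\bar\chi_K|\le C\tau\eta_K$ during the step. Hence
\begin{equation}\label{eq:rms}
\Pi_K\chi-\bar\chi_K=O(h\eta_K)
\quad\text{in root mean square, on $\{t\}\times X$ and on $[t,t+\tau]\times X$.}
\end{equation}
For $f=K\cap K'$, compare both $\bar\chi_K$ and $\bar\chi_{K'}$ with the mean of
$\Pi_{Kf}\chi(t)$ over $f$. Eqs.~\eqref{eq:hol} and \eqref{eq:rms} give
\begin{equation}\label{eq:neigh}
|\bar\chi_K-\bar\chi_{K'}|\le Ch(\eta_K+\eta_{K'}).
\end{equation}

{\em Reference vectors.} We let the exact fluxes leave each simplex, one colour
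at a time:
\begin{equation}
J_{Kf}=\int_t^{t+\tau}\!\!\int_f\Pi_{Kf}B^j\nu_j\chi,\qquad
I_K^c=|K|\bar\chi_K-\sum_{f\subset K,\ c(f)\le c}J_{Kf}.
\end{equation}
Define $u_K^c=(M_K^c)^{-1}I_K^c$ and $\Psi_K^c=(M_K^c)^{1/2}u_K^c$. Then
$\Psi^0=S\chi(t)$. The matrices $B^j$ vary by $O(h)$ during the step, and
$\tau|f|\le C|K|$ by (T2). So Eqs.~\eqref{eq:hol} and \eqref{eq:rms} give
$J_{Kf}=\tau F_{Kf}\bar\chi_K+O(h|K|\eta_K)$. Summing over facets and using
Eq.~\eqref{eq:pos}, we find
\begin{equation}\label{eq:u}
I_K^c=M_K^c\bar\chi_K+O(h|K|\eta_K),\qquad u_K^c=\bar\chi_K+O(h\eta_K).
\end{equation}

{\em The facet layers.} Let $f=K\cap K'$ have colour $c$. We apply
Eq.~\eqref{eq:meanjump} to $\Psi^{c-1}$ with the old weights, and to $\Psi^c$
with the new ones. Since $J_{K'f}=-J_{Kf}$, the sum $I_K+I_{K'}$ does not change
from $c-1$ to $c$. Neither does $M_K+M_{K'}$. The two upper components are
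therefore equal, which means that $\rho=0$ for the layer $G^c(0)$.

The lower components make up the defects $a$ and $a'$. The matrix
$(A_1^{-1}+A_2^{-1})^{-1}$ is bounded above by both $A_1$ and $A_2$. By
Eqs.~\eqref{eq:pos}, \eqref{eq:neigh} and \eqref{eq:u}, each lower component has
a squared norm at most
\[
C\min(|K|,|K'|)\,h^2(\eta_K^2+\eta_{K'}^2)
\le Ch^2\left(|K|\eta_K^2+|K'|\eta_{K'}^2\right).
\]
Summing over the facets of colour $c$, we obtain for each layer
\begin{equation}\label{eq:layer}
\rho=0,\qquad a^2+(a')^2\le Ch^2\|\chi_0\|_{H^1}^2 .
\end{equation}

{\em The on-site layer.} The last factor of Eq.~\eqref{eq:step} is unitary, so
it has $a=a'=0$. It should take $\Psi^\kappa$ to $S\chi(t+\tau)$. Let
$D_K=D(t,x_K)$. We apply the divergence theorem, in the radial gauge, to $B^j$
on $K$ and to Eq.~\eqref{eq:dirac} on $[t,t+\tau]\times K$. This gives
\begin{align}
M_K^\kappa&=|K|\left(1-\tau D_K+O(h^2)\right),\label{eq:Mend}\\
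|K|\bar\chi_K(t+\tau)&=I_K^\kappa
+\tau|K|\left(\tfrac12D_K-iQ_K\right)\bar\chi_K+O(h^2|K|\eta_K).\label{eq:Iend}
\end{align}
The remainder in Eq.~\eqref{eq:Iend} has three sources. The connection
coefficients contribute $O(\tau h|K|\eta_K)$. Freezing $D$, $Q$ and $\Pi_K\chi$
contributes the same, by Eq.~\eqref{eq:rms}. Replacing $\Pi_K$ by $\Pi_{Kf}$ on
the boundary contributes $O(\tau|\partial K|h^2\eta_K)$, which is
$O(h^2|K|\eta_K)$ by (T2). The same three bounds, without $\eta_K$, prove
Eq.~\eqref{eq:Mend}.

By Eqs.~\eqref{eq:u} and \eqref{eq:Mend},
$I_K^\kappa=|K|\bar\chi_K+O(h|K|\eta_K)$. Therefore
\begin{align*}
e^{-i\tau Q_K}\Psi_K^\kappa
&=|K|^{-1/2}\left(1+\tfrac\tau2D_K-i\tau Q_K+O(h^2)\right)I_K^\kappa\\
&=|K|^{1/2}\bar\chi_K(t+\tau)+O(h^2|K|^{1/2}\eta_K).
\end{align*}
By Eq.~\eqref{eq:eta}, this layer has $\rho\le Ch^2\|\chi_0\|_{H^1}$.

{\em Conclusion.} Now chain $N$ steps. Eqs.~\eqref{eq:avg} and \eqref{eq:union}
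bound the mean-square error by $C(Nh^2+N^2h^4)\|\chi_0\|_{H^1}^2$. If
$Nh^2\le1$, the first term dominates. Otherwise we use the trivial bound
$4\|\chi_0\|^2$. We have proved our main result.

\begin{theorem}\label{th:main}
Assume (T1) and (T2), and let $\chi$ solve Eq.~\eqref{eq:dirac} with
$\chi_0\in H^1$. For all integers $0\le n<n'\le T/\tau$,
\begin{equation}\label{eq:main}
\Av\left\|W_{n'-1}(e^{i\theta})\cdots W_n(e^{i\theta})\,S\chi(n\tau)
-S\chi(n'\tau)\right\|^2\le C(n'-n)h^2\|\chi_0\|_{H^1}^2 .
\end{equation}
The constant depends on the triangulation only through $\Lambda$.
\end{theorem}

Up to time $T$, the root-mean-square error is thus $O(h/\sqrt\tau)$. This is
$O(h^{1/2})$ when $\tau$ is proportional to $h$. Decoding adds only
$\|\chi-S^\dagger S\chi\|\le Ch\|\chi\|_{H^1}$, by Eq.~\eqref{eq:poincare}.

\subsection{Almost every phase}

A single phase can serve for all times and all data. Let
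$N=\lfloor T/\tau\rfloor$, and let $\mathcal{E}(\theta,\chi_0)$ be the largest
error $\|W_{n-1}\cdots W_0S\chi_0-S\chi(n\tau)\|$ over $n\le N$. We use the
Rademacher--Menshov argument. The interval $[0,n]$ splits into dyadic intervals,
at most one of each length. By unitarity, the error at step $n$ is at most the
sum of the errors made on these intervals. For a given length, the largest
squared error is at most the sum of the squared errors over all dyadic intervals
of that length in $[0,N]$. By Eq.~\eqref{eq:main}, this sum has average at most
$CNh^2\|\chi_0\|_{H^1}^2$. There are at most $1+\log_2N$ lengths, so
\begin{equation}\label{eq:max}
\Av\,\mathcal{E}(\theta,\chi_0)^2\le C\delta\,\|\chi_0\|_{H^1}^2,
\qquad\delta=\frac{h^2}\tau\log^2\frac1\tau .
\end{equation}

Take a sequence of triangulations, indexed by $j$, with
$\sum_j\delta_j<\infty$. For each $\chi_0\in H^1$, the sum
$\sum_j\mathcal{E}_j^2$ is integrable in $\theta$. Hence $\mathcal{E}_j\to0$ for
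almost every $\theta$, simultaneously for a countable set of data dense in
$L^2$. Each $\mathcal{E}_j$ is a seminorm in $\chi_0$, bounded by $2\|\chi_0\|$,
so the convergence extends to all of $L^2$.

Suppose further that $\Sigma$ is closed and $s>1+d/2$. By Weyl's law, an
orthonormal basis $(\phi_i)$ of $H^s$ has $\sum_i\|\phi_i\|_{H^1}^2<\infty$.
Then $\mathcal{Z}_j=\sum_i\mathcal{E}_j(\theta,\phi_i)^2$ has average at most
$C\delta_j$, and $\mathcal{E}_j(\theta,\chi_0)^2\le
\mathcal{Z}_j\|\chi_0\|_{H^s}^2$ by the Cauchy--Schwarz inequality. If
$h_j\le2^{-j}$ and $\tau_j$ is proportional to $h_j$, then
$\sum_jh_j^{2\epsilon-1}\mathcal{Z}_j$ is integrable for each $\epsilon>0$, and
so it is finite almost everywhere. This gives the following.

\begin{corollary}\label{co:ae}
Consider triangulations that satisfy (T1) and (T2) with a common $\Lambda$, and
$\sum_j\delta_j<\infty$. For almost every $\theta$, the QW converges to the
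Dirac evolution for every $\chi_0\in L^2$, uniformly on $[0,T]$. If moreover
$\Sigma$ is closed, $h_j\le2^{-j}$, $\tau_j$ is proportional to $h_j$ and
$s>1+d/2$, then for almost every $\theta$ and every $\epsilon>0$,
\[
\mathcal{E}_j(\theta,\chi_0)\le C_{\theta,\epsilon}\,h_j^{1/2-\epsilon}
\|\chi_0\|_{H^s}\qquad\text{for all $j$ and all $\chi_0\in H^s$,}
\]
where $C_{\theta,\epsilon}$ may also depend on the sequence.
\end{corollary}

The first statement allows the simplices to degenerate, with inradii as small as
$h_j^{2-\epsilon}$ when $h_j\le2^{-j}$.

\subsection{Sharpness}

Consider the right-moving component of a massless fermion on a circle of length
$2\pi$, which obeys $\partial_t\chi+\partial_x\chi=0$. Take an even number of
cells of length $h$, two alternating colours, and a fixed ratio
$\lambda=\tau/h=\sin2\varphi\le1/4$, with $0<\varphi<\pi/4$. In units of $h$,
the first layer takes the weights of a pair of cells from $(1,1)$ to
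$(1-\lambda,1+\lambda)$. The second takes them from $(1+\lambda,1-\lambda)$ to
$(1,1)$. Let $\chi_0=e^{ix}$. The amplitude in cell $j$ keeps the form
$e^{ijh}v_{j\bmod2}$, and initially $v$ is proportional to $(1,1)$.

At $z=0$, each layer has rank one on the vectors $v$. The first layer retains
only the component along $(1,e^{-ih})/\sqrt2$, and the second has range spanned
by $(e^{-ih},1)/\sqrt2$. The overlap of these vectors is $\cos h$. By
Eq.~\eqref{eq:avg2}, the mean-square error after $N=\lfloor T/\tau\rfloor$ steps
is at least
\begin{equation}
\left(1-\cos^{2N-2}h\right)\|S\chi_0\|^2=(1+o(1))\,Nh^2\|\chi_0\|^2 .
\end{equation}
So the order in Theorem~\ref{th:main} cannot be improved for this QW.

At $z=1$, every gate is the rotation by the angle $\varphi$. One step acts on
$v$ as
\[
\begin{pmatrix}\cos\varphi&e^{-ih}\sin\varphi\\
-e^{ih}\sin\varphi&\cos\varphi\end{pmatrix}
\begin{pmatrix}\cos\varphi&-e^{ih}\sin\varphi\\
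e^{-ih}\sin\varphi&\cos\varphi\end{pmatrix}
=1-i\tau(\sigma^x+\tan\varphi\,\sigma^z)+O(h^2).
\]
The limit is $\exp[-it(\sigma^x+\tan\varphi\,\sigma^z)]v$ instead of $e^{-it}v$,
and its velocities are $\pm1/\cos\varphi$. So ``almost every'' cannot be
replaced by ``every'' in Corollary~\ref{co:ae}.

\subsection{Regge QW}

Let $\Sigma$ be closed and the spacetime ultrastatic, $g=dt^2-q$, with no
external potential. With $\nabla$ the spin connection, $B^j=\alpha^j$ and
$Q=m\beta$. Triangulate $\Sigma$ by Karcher simplices, that is, by the images of
the Riemannian barycentric maps $\Phi_K:\Delta_K\to K$. Here $\Delta_K$ is the
Euclidean simplex whose edge lengths are the geodesic distances between the
vertices of $K$. Assume $|\Delta_K|\ge\vartheta h^d$. The maps $\Phi_K$ agree on
common facets, and by \cite[Sect.~1.2]{DGW} they satisfy
\begin{equation}\label{eq:karcher}
|\Phi_K^*q-q_{\rm Eucl}|\le Ch^2,\qquad|\nabla d\Phi_K|\le Ch .
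\end{equation}

The $\Delta_K$ form a Regge manifold. Choose an oriented orthonormal frame in
each of them. We define the {\em Regge QW} by
Eqs.~\eqref{eq:weights}--\eqref{eq:step}, with the substitutions
\begin{equation}
|K|\to|\Delta_K|,\qquad F_{Kf}\to|\Delta_f|\,\vec\alpha\cdot\vec n_{Kf},
\qquad Q_K\to m\beta ,
\end{equation}
where $\vec n_{Kf}$ is the outward normal of the flat facet $\Delta_f$. We also
replace $\Gamma_{KK'}$ by a spin lift of the rotation that relates the two
frames when $\Delta_K$ and $\Delta_{K'}$ are laid side by side. The sign of the
lift is fixed below.

Let $\iota_K$ be the orthogonal polar factor of $d\Phi_K$ at $\Phi_K^{-1}(x_K)$.
A lift of this frame to the spin structure identifies $E_{x_K}$ with
$\mathbb{C}^r$. By Eq.~\eqref{eq:karcher}, the differential $d\Phi_K$ at any
point, once transported to $x_K$, equals $\iota_K+O(h^2)$. So the flat volumes,
areas and normals agree with the curved ones up to a relative error $O(h^2)$.

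At $x_f$, the differentials $d\Phi_K$ and $d\Phi_{K'}$ coincide on vectors
tangent to the facet. Both are isometries up to $O(h^2)$, so both send the flat
normal to the curved normal up to $O(h^2)$. Parallel transport from $x_{K'}$ to
$x_K$ is therefore the above rotation, up to $O(h^2)$. Exactly one of its two
lifts is within $O(h^2)$ of $\Gamma_{KK'}$, and we take that one. This is how
the spin structure enters.

Finally, the gates are unchanged by a common rescaling of the weights, and the
matrices $h^{-d}M_K^c$ stay in a compact set of positive matrices, on which $R$
is Lipschitz. So one Regge step differs from $W_n(e^{i\theta})$ by $O(h^2)$ in
norm, uniformly in $\theta$. After $N$ steps this adds $CN^2h^4\|\chi_0\|^2$ to
the squared error, which is absorbed as before.

\begin{corollary}\label{co:regge}
Under (T2), Theorem~\ref{th:main} and Corollary~\ref{co:ae} hold for the Regge
QW, whose only geometric inputs are the edge lengths and the spin structure.
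\end{corollary}

\section{Higher orders}\label{sec:high}

\subsection{Tent QW}

Fix an integer $k\ge0$ and let $p=\binom{k+d}{d}$. We now use a coin of
dimension $rp$. The sites may be the cells $K$ of any locally finite partition
of $\Sigma$ into measurable sets with non-empty interior and diameter at most
$h$. Conditions (T1) and (T2) are not needed.

{\em Tents.} Take a maximal $h$--separated set of points. Take a smooth
partition of unity $(\zeta_v)$, supported in the open balls $\omega_v$ of radius
$2h$ around these points, with $|\nabla\zeta_v|\le C/h$. Colour the points so
that those of the same colour are more than $6h$ apart. By a volume count, a
number $\kappa\le C$ of colours is enough. We advance time one colour after the
other:
\begin{equation}
\sigma_\ell(x)=n\tau+\tau\sum_{c(v)\le c}\zeta_v(x),\qquad
\ell=n\kappa+c,\quad0\le c\le\kappa .
\end{equation}
There is a $c_0>0$, depending only on the background, such that
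$b|\nabla\sigma_\ell|\le1/2$ whenever $\tau\le c_0h$. The graphs
$t=\sigma_\ell(x)$ are then spacelike. Two consecutive graphs enclose disjoint
regions, the tents, which lie above the balls of one colour.

Let $\mathcal{H}_\ell$ be the space of $L^2$ spinors on the $\ell$--th graph,
with the squared norm
$\int_\Sigma\chi^\dagger(1-B^j\partial_j\sigma_\ell)\chi$. The weight lies
between $1/2$ and $3/2$. By Eq.~\eqref{eq:current} and well-posedness,
restriction to the graph is a unitary map from the Hilbert space of solutions
onto $\mathcal{H}_\ell$. We use it to identify all the $\mathcal{H}_\ell$.

For the passage from $\ell-1$ to $\ell$, group together the cells that meet a
given ball of the current colour, and leave each other cell on its own. These
{\em blocks} are disjoint, and have diameter at most $6h$. Integrating
Eq.~\eqref{eq:current} over a tent shows that, for every solution, the
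probability carried by a block is the same on both graphs. Hence the projector
onto the spinors supported in a block is the same operator in
$\mathcal{H}_{\ell-1}$ and in $\mathcal{H}_\ell$.

{\em Coin spaces.} Use normal coordinates and the radial gauge around a point
$x_K\in K$. For $n\kappa\le\ell<(n+1)\kappa$, consider the Taylor polynomials of
degree $k$ in $(t,x)$, at $(n\tau,x_K)$, of all smooth solutions.
Eq.~\eqref{eq:dirac} expresses time derivatives through space derivatives, so
these polynomials form a space of dimension $rp$. Restrict them to the part of
the $\ell$--th graph that lies above $K$. If the dimension drops, add arbitrary
$L^2$ spinors supported there to restore it. This defines the coin space
$X_{K,\ell}\subset\mathcal{H}_\ell$.

Let $P_\ell$ be the orthogonal projector onto $X_\ell=\bigoplus_KX_{K,\ell}$. On
the slices $t=n\tau$, the space $X_\ell$ consists of the piecewise polynomials
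of degree at most $k$. There we denote the projection by $S_k$, and use it as
the encoding.

Let $s>k+(d+3)/2$ be an integer. Above $K$, a solution differs from its Taylor
polynomial by at most $Ch^{k+1}$ times its local $C^{k+1}$ norm. We bound that
norm by the Sobolev inequality on spacetime regions of unit size, and sum over
the cells. This gives
\begin{equation}\label{eq:eps}
\epsilon_\ell=\|(1-P_\ell)\chi\|\le Ch^{k+1}\|\chi_0\|_{H^s}.
\end{equation}

{\em Local unitaries.} The contraction $P_\ell:X_{\ell-1}\to X_\ell$ is block
diagonal, and each of its blocks is a square matrix. Take a singular value
decomposition $\sum_j\varsigma_j|w'_j\rangle\langle w_j|$, block by block, with
$0\le\varsigma_j\le1$. Define
\begin{equation}\label{eq:mobius}
U_\ell(z)=\sum_j\frac{\varsigma_j+z}{1+\varsigma_jz}\,|w'_j\rangle\langle w_j| ,
\end{equation}
where the fraction is read as $1$ if $\varsigma_j=1$. This family is holomorphic
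and contractive in the disc, and unitary on the circle. It has the same blocks
as $P_\ell$, and $U_\ell(0)=P_\ell$ on $X_{\ell-1}$. In orthonormal bases of the
$X_{K,\ell}$, the product $W_n^{(k)}=U_{(n+1)\kappa}\cdots U_{n\kappa+1}$ is one
step of a QW.

{\em Errors.} Let $L=N\kappa$. We apply Eq.~\eqref{eq:union} to the projectors
$P_0,\dots,P_L$, with every reference vector equal to $\chi$. Then
$a_\ell=a'_\ell=\epsilon_\ell$ and $\rho_\ell=0$. Together with
Eq.~\eqref{eq:avg}, this yields
\[
\Av\|U_L\cdots U_1P_0\chi-P_L\chi\|^2
\le2\|\chi\|^2-2\,\mathrm{Re}\langle\chi,P_L\cdots P_0\chi\rangle
\le6\sum_{\ell=0}^L\epsilon_\ell^2 .
\]
Next, fix $z$ on the unit circle with $\mathrm{Re}\,z\ge0$. Since
$|1+\varsigma z|\ge1$,
\[
\Big|\frac{\varsigma+z}{1+\varsigma z}-\varsigma\Big|^2
=\frac{(1-\varsigma^2)^2}{|1+\varsigma z|^2}\le1-\varsigma^2 .
\]
For $x=P_{\ell-1}\chi$, it follows that
$\|U_\ell(z)x-P_\ell x\|\le\|(1-P_\ell)x\|\le\epsilon_\ell+\epsilon_{\ell-1}$.
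Also $\|P_\ell x-P_\ell\chi\|\le\epsilon_{\ell-1}$. By unitarity, the total
error is at most $3\sum_\ell\epsilon_\ell$. Inserting Eq.~\eqref{eq:eps} in both
estimates, we arrive at our second result.

\begin{theorem}\label{th:high}
Let $k\ge0$ and $s>k+(d+3)/2$ be integers, and let $\tau\le c_0h$. On any
partition as above, the QW $W_n^{(k)}$ has coin dimension $r\binom{k+d}{d}$.
Each step has at most $C$ layers of disjoint gates, each of diameter at most
$6h$. For $N\tau\le T$, the error
\[
\mathcal{E}_N(\theta)=\big\|W_{N-1}^{(k)}(e^{i\theta})\cdots
W_0^{(k)}(e^{i\theta})\,S_k\chi_0-S_k\chi(N\tau)\big\|
\]
satisfies
\[
\left(\Av\,\mathcal{E}_N^2\right)^{1/2}\le C\sqrt N\,h^{k+1}\|\chi_0\|_{H^s},
\qquad
\sup_{|\theta|\le\pi/2}\mathcal{E}_N(\theta)\le CNh^{k+1}\|\chi_0\|_{H^s}.
\]
For $\tau=c_0h$, these bounds are $O(h^{k+1/2})$ and $O(h^k)$ respectively.
\end{theorem}

Here small or thin cells place no restriction on the time step. If the
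background does not depend on time, the same gates can be used at every step.

\subsection{One spinor per simplex}

On a quasi-uniform triangulation satisfying (T1), the larger coin can be traded
for depth. In the dual graph, choose a maximal family of disjoint connected sets
of $p$ simplices. Each remaining component has fewer than $p$ simplices, and we
attach it to an adjacent set. We obtain connected clusters of at least $p$ and
at most $C$ simplices. We use them as the cells of Theorem~\ref{th:high}, with
$h$ replaced by $Ch$ and with $\theta=0$.

The simplices of a cluster carry at least $rp$ amplitudes. We embed the coin
space isometrically among them, and extend the gates by the identity on the
orthogonal complement. By quasi-uniformity, each gate acts on at most $C$
simplices. These are connected in the dual graph, because removing the faces of
codimension two does not disconnect a ball. Elimination by Givens rotations
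along a spanning tree then factors each gate into at most $C$ gates across
facets. Different blocks run in parallel.

We can also keep the encoding close to $S$. Let $x_*$ be the base point of a
cluster. Its coin space contains the fields that are constant in the radial
gauge. Embed the one with value $u$ at $x_*$ as $(|K|^{1/2}u_K)_K$, where $u_K$
is the transport of $u$ to $x_K$. This map is an isometry, and it agrees with
$S$ up to $O(h^2)$. Extend it to an isometry on the whole coin space. A field
$\chi\in H^s$ is within $Ch\|\chi\|_{H^s}$ of a field that is constant on each
cluster in this sense. So the embedded $S_k\chi$ is within $Ch\|\chi\|_{H^s}$ of
$S\chi$.

\begin{corollary}\label{co:pack}
Let $k\ge1$, and let $s$ be as in Theorem~\ref{th:high}. Every quasi-uniform
triangulation satisfying (T1) carries a QW with one spinor per simplex, a time
step proportional to $h$, and at most $C$ layers of gates across facets per
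step, with the following accuracy up to time $T$. With an encoding that is local
to clusters of at most $C$ simplices, the error is at most
$Ch^k\|\chi_0\|_{H^s}$. With the plain averages $S$, it is at most
$Ch\|\chi_0\|_{H^s}$. No average over a phase is involved.
\end{corollary}

\section{Discussion}

We have shown that the Dirac equation in curved spacetime is the limit of
strictly local, exactly unitary QWs on arbitrary triangulations. Compared with
\cite{ADMP}, the lattice need not be regular, space may have any dimension and
any closed spin topology, and the formal expansion is replaced by error bounds.
That expansion neglects $O(h^2)$ per step, which corresponds to first-order
accuracy. Corollary~\ref{co:pack} attains this order, and every higher one, with
a coin of the same size and at the price of a larger depth. The QW of
Theorem~\ref{th:main} converges more slowly, but it has closed-form gates and at
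most $d+2$ two-site layers. Since only the form of Eq.~\eqref{eq:dirac} was
used, both theorems apply equally to Weyl fermions and to fermions in external
Yang--Mills fields.

Some questions remain open. The exceptional phases of Corollary~\ref{co:ae}
depend on the sequence of triangulations, and we have not characterized them.
The gates of Sect.~\ref{sec:high} are obtained by solving the Dirac equation
inside a tent, and closed forms would be preferable. Our bounds concern encoded
continuum states, and do not exclude spurious modes at the scale of the mesh.
Finally, the limiting metric is smooth, and the combinatorics of the
triangulation is fixed in time. Allowing Pachner moves would bring these walks
closer to dynamical triangulations.

\end{document}
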